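\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\SW}{\mathcal{SW}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Families of exotic free actions]{Families of exotic free actions on symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nontrivial finite group has arbitrarily many free actions on a single simply connected symplectic $4$-manifold which are topologically conjugate but smoothly inequivalent. This answers a question of Fintushel, Stern and Sunukjian. The proof combines knot surgery with a computation of Seiberg-Witten invariants in finite covers.
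\end{abstract}

\maketitle

\section{Introduction}

Two smooth actions of a finite group on a $4$-manifold form an exotic pair if they are conjugate by a homeomorphism but not by a diffeomorphism. Ue~\cite{Ue} found infinite families of exotic free actions of every nontrivial finite group; see also~\cite{Suvaina}. The manifolds which carry these actions are connected sums whose Seiberg-Witten invariants vanish. Fintushel, Stern and Sunukjian~\cite{FSS} later obtained exotic cyclic actions on many irreducible $4$-manifolds, but their method needs a fixed surface. In Section~6 of that paper they posed the problem of finding exotic \emph{free} actions on a fixed smooth $4$-manifold with a nontrivial Seiberg-Witten invariant. Real Seiberg-Witten theory has since produced many exotic involutions~\cite{Miyazawa, Baraglia, JT}, also on irreducible manifolds. That theory requires an element of order two, and we know of no earlier solution of the problem for a group of odd order.

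A natural tool is knot surgery~\cite{FS:98} combined with finite covers. Fintushel and Stern~\cite{FS:99} observed that the Seiberg-Witten invariants of a knot surgery $4$-manifold and those of its covers depend on the surgery in different ways. Park and Yun~\cite{PY} used this to find arbitrarily large families of symplectic $4$-manifolds which have equal invariants and are separated by their universal covers. The exotic manifolds with finite fundamental group in~\cite{BSS, LT} are also separated by their covers. For the problem above one needs the opposite behavior: the universal covers must be diffeomorphic and must keep a nonzero invariant, while the quotients are different.

In this article we show that knot surgery has this behavior as well, and we solve the problem for all finite groups:

\begin{thm}\label{Main Theorem}
Let $G$ be a nontrivial finite group and let $n$ be a positive integer. Then some closed, simply connected, minimal symplectic $4$-manifold $Y$ with $b^+(Y)>1$ carries free smooth $G$-actions $\alpha_1,\dots,\alpha_n$ with the following properties.
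\begin{itemize}
\item[(a)] Each $\alpha_j$ preserves a symplectic form on $Y$.
\item[(b)] Any two of the actions are conjugate by a homeomorphism of $Y$ which is isotopic to the identity.
\item[(c)] For every nontrivial subgroup $L\subset G$, the orbit spaces $Y/\alpha_j(L)$, $1\le j\le n$, are mutually nondiffeomorphic.
\end{itemize}
\end{thm}

The manifold $Y$ has a nontrivial Seiberg-Witten invariant~\cite{Taubes:94} and is irreducible~\cite{HK}. By (c), the actions stay exotic when they are restricted to any nontrivial subgroup. Note that $Y$ depends on $n$. We do not obtain infinitely many actions on one manifold, and for groups of odd order we leave that stronger question open.

The construction starts from a symplectic $4$-manifold $X$ with $\pi_1(X)=G$ and a torus $T\subset X$ whose fundamental group has image of prime order $p$. Near $T$ we place two links of tori. The first has $p$ components and the second has only one. The essential point is that their preimages in the universal cover are isotopic. Indeed, a vanishing cycle of $T$ lifts to $p$ separate vanishing cycles, and the monodromy around just one of them takes the first preimage to the second. Knot surgeries along the two links therefore have diffeomorphic universal covers. If the knot is slice, both are $s$-cobordant to $X$. Finally, the Mahler measure of the Seiberg-Witten invariant counts the tori along which the surgery was performed, and we carry out this count in every intermediate cover.

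\section{Preliminaries}

\subsection{A knot surgery $4$-manifold}

We write $S^1=\RR/\ZZ$ and $T^2=S^1\times S^1$, and $D^2$ is the unit disk in $\mathbb{C}$. A \emph{framed torus} in an oriented $4$-manifold $Z$ is an orientation-preserving embedding
\[
e\colon T^2\times D^2\to Z,\qquad (u,v,w)\mapsto e(u,v,w).
\]
Its \emph{core} is $e(T^2\times\{0\})$ and its \emph{$v$-circle} is $e(\{0\}\times S^1\times\{1\})$. A \emph{framed link} $\ee$ is a finite set of framed tori with disjoint images, and $|\ee|$ is their number.

Let $E_K$ be the exterior of a knot $K\subset S^3$. For the unknot $U$ we have $E_U=S^1\times D^2$ with coordinates $(v,w)$. Identify $\partial E_K$ with $\partial E_U$ by matching the meridians, which run in the $v$-direction, and the Seifert longitudes, which run in the $w$-direction. The \emph{knot surgery $4$-manifold} $Z(\ee,K)$ is obtained from $Z$ by replacing $e(S^1\times E_U)$ with $S^1\times E_K$ for every $e\in\ee$. The identity of the boundary extends to a homology equivalence $E_K\to E_U$. This gives a \emph{collapsing map}
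\[
c\colon Z(\ee,K)\to Z,
\]
which is an isomorphism on homology. We use it to identify the homology groups.

Suppose that $Z$ is closed with $b_1=0$ and $b^+>1$, and put $\mathcal{H}=H_2(Z;\ZZ)/\mathrm{torsion}$. We regard the Seiberg-Witten invariant as the element
\[
\SW_Z=\sum_{\mathfrak s}\mathrm{SW}_Z(\mathfrak s)\exp\big(\mathrm{PD}\,c_1(\mathfrak s)\big)\in\ZZ[\mathcal{H}].
\]
Up to sign, it is preserved by orientation-preserving diffeomorphisms.

\begin{thm}[\cite{FS:98}, \cite{MT}, \cite{Taubes:01}]\label{thm:knot}
Let $Z$ be as above. If the cores $T_1,\dots,T_{|\ee|}$ of $\ee$ are nonzero in $\mathcal H$, then
\[
\SW_{Z(\ee,K)}=\pm\,\SW_Z\cdot\prod_{i}\Delta_K\big(\exp(2[T_i])\big),
\]
where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{thm}

In~\cite{FS:98} the manifold is simply connected and the torus lies in a cusp neighborhood. The version above follows from Taubes' product formula along $T^3$~\cite{Taubes:01} and the Meng-Taubes computation~\cite{MT} for $S^1\times E_K$.

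\begin{rem}\label{rem:symplectic}
Suppose that $Z$ is symplectic. Then $\SW_Z\ne0$, because the canonical $\mathrm{spin}^c$ structure has invariant $\pm1$ and no other basic class has the same pairing with the symplectic form~\cite{Taubes:94, Taubes:95}. Suppose also that the cores of $\ee$ are symplectic and that $K$ is a nontrivial fibered knot. Then $Z(\ee,K)$ is a symplectic sum of $Z$ with copies of $S^1\times M_K$, where $M_K$ is the $0$-surgery on $K$. So it is symplectic~\cite{Gompf:95, FS:98}.

We also use Usher's theorem~\cite{Usher}: a symplectic sum of two minimal symplectic $4$-manifolds along surfaces of positive genus is minimal if neither summand is an $S^2$-bundle. In particular, $Z(\ee,K)$ is minimal if $Z$ is.
\end{rem}

\subsection{A Mahler measure}

For $0\ne P\in\ZZ[\mathcal H]$, the logarithmic Mahler measure is the real number
\[
\mm(P)=\int_{\mathrm{Hom}(\mathcal H,U(1))}\log|\chi(P)|\,d\chi ,
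\]
where $d\chi$ is the Haar probability measure. It satisfies $\mm(PQ)=\mm(P)+\mm(Q)$ and is invariant under isomorphisms of $\mathcal H$. Hence, when $\SW_Z\neq 0$, the number $\mm(Z)=\mm(\SW_Z)$ is an invariant of the oriented diffeomorphism type of $Z$. It plays the role of the count of irreducible factors in~\cite{Sunukjian}.

\begin{lem}\label{lem:Mahler}
Let $Z$ be a closed symplectic $4$-manifold with $b_1=0$ and $b^+>1$, and let $\ee$ be a framed link with symplectic cores. Then
\[
\mm(Z(\ee,K))=\mm(Z)+|\ee|\cdot\mm(\Delta_K).
\]
\end{lem}

\begin{proof}
A symplectic torus $T$ is nonzero in $\mathcal H$. So $\chi\mapsto\chi(2[T])$ is a surjective homomorphism onto $U(1)$, and it takes Haar measure to Haar measure. Thus every factor $\Delta_K(\exp(2[T_i]))$ in Theorem~\ref{thm:knot} has measure $\mm(\Delta_K)$.
\end{proof}

\subsection{A covering method}

Let $\ee$ be a framed link in $Z$ whose $v$-circles are null-homotopic in $Z$, and let $q\colon Z'\to Z$ be a finite covering. Over the image of $e\in\ee$, the covering unwraps only the $u$-direction. So each component of the preimage is the image of a framed torus $e'$ with
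\[
q\circ e'(u,v,w)=e(du,v,w),
\]
where $d$ is the degree on that component. Choosing one $e'$ for each component, we obtain the \emph{lifted link} $\ee'$ in $Z'$.

\begin{lem}\label{lem:cover}
The pullback of $q$ by the collapsing map $c\colon Z(\ee,K)\to Z$ is the knot surgery $4$-manifold $Z'(\ee',K)$, and its collapsing map is the lift of $c$.
\end{lem}

\begin{proof}
On each piece $S^1\times E_K$ the map $c$ is the identity in the $S^1$ factor. The covering of this piece is therefore pulled back from $S^1$, and each of its components is again $S^1\times E_K$, attached by the corresponding $e'$.
\end{proof}

\subsection{A fishtail neighborhood}

The next lemma is the usual monodromy argument for a nodal fiber. Compare the fishtail twist of~\cite{Gompf:10}.

\begin{lem}\label{lem:fishtail}
Let $N=T^2\times D^2$, with coordinates $(x,y,z)$, be embedded in a $4$-manifold $Z$. Suppose that a $2$-handle $h\subset Z\setminus\operatorname{int}N$ is attached to $N$ along $\{0\}\times S^1\times\{1\}$, with framing $\pm1$ relative to the torus $T^2\times\{1\}$. Then there is a diffeomorphism $\Phi$ of $Z$, supported in $N\cup h$ and isotopic to the identity, such that
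\[
\Phi(x,y,z)=(x,\,y+x,\,z)\qquad\text{for }|z|\le 1/2 .
\]
\end{lem}

\begin{proof}
The manifold $N\cup h$ has a Lefschetz fibration over a disk $D^+$, achiral if the framing is $+1$, with one singular fiber whose vanishing cycle is the $y$-circle~\cite[\S8.2]{GS}. We may assume that $D^+$ contains $\{|z|\le 3/4\}$ in its interior and that the fibration is the projection to $z$ there.

Choose an isotopy of $D^+$, supported away from $\partial D^+$ and the critical value, which carries $\{|z|\le1/2\}$ once around the critical value and returns it to itself by the identity. Lift this isotopy with a connection. The resulting diffeomorphism maps each fiber over $\{|z|\le 1/2\}$ to itself by the monodromy. For one of the two directions of travel, the monodromy is isotopic to $(x,y)\mapsto(x,y+x)$. Since the disk is contractible, a fiberwise isotopy supported over $\{|z|\le3/4\}$ makes it equal to this linear map on all these fibers.
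\end{proof}

\section{Main Construction}

\subsection{Symplectic $4$-manifolds with admissible tori}

\begin{defn}\label{def:admissible}
Let $X$ be a closed symplectic $4$-manifold with finite fundamental group $G$, with $b^+>1$ and with nonzero signature. Let $N_1,\dots,N_r\subset X$ be disjoint copies of $T^2\times D^2$, each with oriented coordinates $(x,y,z)$. Put $X^\circ=X\setminus\bigcup\operatorname{int}N_i$. The collection is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(a)] The core $T_i$ of $N_i$ is symplectic.
\item[(b)] The map $\pi_1(X^\circ)\to\pi_1(X)$ is an isomorphism.
\item[(c)] The $x$-circle of $N_i$ generates a subgroup $H_i\subset G$ of prime order $p_i$. This subgroup is defined up to conjugacy.
\item[(d)] There is a $2$-handle $h_i\subset X^\circ$, disjoint from $N_j$ for $j\ne i$, which is attached to $N_i$ as in Lemma~\ref{lem:fishtail}.
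\end{itemize}
\end{defn}

The handles $h_i$ are allowed to meet each other. We obtain admissible collections from a variant of Gompf's construction of symplectic manifolds with a given fundamental group~\cite{Gompf:95}.

\begin{lem}\label{lem:existence}
Let $H_1,\dots,H_r$ be subgroups of prime order of a finite group $G$, not necessarily distinct. Then there is a manifold $X$ with $\pi_1(X)=G$ and an admissible collection which realizes these subgroups. Moreover, the universal cover $\widetilde X$ is minimal.
\end{lem}

\begin{proof}
Choose a closed oriented surface $\Sigma$ of genus at least $2$ and an epimorphism $\theta\colon\pi_1(\Sigma)\to G$. Put $M=\Sigma\times S^1$ and $W=M\times S^1$, where the two circles have coordinates $t$ and $y$. Give $W$ the symplectic form $\omega_\Sigma+dt\wedge dy$. By a \emph{section} we mean a curve $t\mapsto(\gamma(t),t)$ in $M$. If $J$ is a section, then $J\times S^1$ is a symplectic torus.

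Choose disjoint sections $J_1,\dots,J_r$ such that $\theta$ maps the loop $\gamma_i$ defining $J_i$ to a generator of $H_i$. Let $\nu J_i$ be disjoint fibered tubular neighborhoods, and put $N_i=\nu J_i\times S^1$. The coordinate $x$ runs along $J_i$ and $y$ is the coordinate of the last circle. The complement $M^\circ=M\setminus\bigcup\operatorname{int}\nu J_i$ still fibers over $S^1$. Let $R$ be the kernel of the composition
\[
\pi_1(M^\circ)\to\pi_1(\Sigma)\xrightarrow{\ \theta\ }G .
\]
It has finite index, so it is finitely generated. The fundamental group of the fiber of $M^\circ$ already maps onto $G$, so $R$ contains an element $\tau$ of degree one over $S^1$. Replace each generator $k$ of $R$ by $k\tau^{1-\deg k}$ and add $\tau$ to the list. We see that $R$ is generated by finitely many elements of degree one. By the homotopy lifting property and general position, these are freely homotopic to disjoint sections $I_1,\dots,I_s$ in the interior of $M^\circ$.

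Let $F$ be a regular fiber of an elliptic K3 surface with nodal singular fibers. Let $X$ be the symplectic sum of $W$ with $s$ copies of the K3 surface, in which each $I_l\times S^1$ is identified with $F$. We use the product framings and choose the identifications so that the $y$-circle goes to a vanishing cycle. The complement of $F$ in the K3 surface is simply connected and has $b^+=2$. Hence $b^+(X)>1$ and
\[
\pi_1(X^\circ)=\pi_1(M^\circ)/\langle\!\langle I_1,\dots,I_s\rangle\!\rangle=\pi_1(M^\circ)/R=G .
\]
The meridians of the $J_i$ lie in $R$, so $\pi_1(X)=G$ as well. The signature is $-16s\neq0$. This proves (a), (b) and (c).

For (d), take an arc in $M^\circ$ from $\partial\nu J_i$ to $\partial\nu I_1$ whose interior misses the neighborhoods of all the sections. The product of this arc with the $y$-circle is an annulus. Its union with a Lefschetz thimble in the first K3 surface is an embedded disk. The product framing is constant along the annulus and the thimble has framing $-1$, so a neighborhood of this disk is the required handle $h_i$.

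Finally, $\widetilde X$ is a symplectic sum along tori of K3 surfaces and a finite cover of $W$. This cover is aspherical, so $\widetilde X$ is minimal by Usher's theorem.
\end{proof}

From now on we fix a manifold $X$ with an admissible collection $N_1,\dots,N_r$.

\subsection{Two links of tori}

Both links are products of a circle with a closed braid, like the symplectic tori of~\cite{FS:99b}.

\begin{defn}\label{def:links}
Fix a small number $\rho>0$. Write $p=p_i$ and $\zeta(w)=\rho\,(1+w/p)$ for $w\in D^2$. The \emph{link of type $A$} in $N_i$ consists of the $p$ maps
\[
a_k(u,v,w)=\big(u,\ v,\ \zeta(w)\,e^{2\pi\sqrt{-1}(v+k/p)}\big),\qquad k=0,1,\dots,p-1 .
\]
The \emph{link of type $B$} in $N_i$ consists of the single map
\[
b(u,v,w)=\big(pu,\ u+v,\ \zeta(w)\,e^{2\pi\sqrt{-1}\,v}\big).
\]
For $\ep=(\ep_1,\dots,\ep_r)\in\{0,1\}^r$, let $\ee(\ep)$ be the union of the links of type $A$ in those $N_i$ with $\ep_i=0$ and the links of type $B$ in those $N_i$ with $\ep_i=1$.
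\end{defn}

\begin{lem}\label{lem:links}
If $\rho$ is small enough, $\ee(\ep)$ is a framed link with symplectic cores which lies in the sets $\{|z|<1/2\}$. Its $v$-circles are null-homotopic in the complement of the interiors of its tori.
\end{lem}

\begin{proof}
The disk $\zeta(D^2)$ has center $\rho$ and radius $\rho/p<\rho\sin(\pi/p)$. So its $p$ rotations by multiples of $2\pi/p$ are disjoint, and the $a_k$ are disjoint orientation-preserving embeddings. The map $b$ is an orientation-preserving local diffeomorphism. If $b(u,v,w)=b(u',v',w')$, then the first two coordinates give $u'=u+k/p$ and $v'=v-k/p$ for some integer $k$. The last coordinate gives $\zeta(w)=\zeta(w')e^{-2\pi\sqrt{-1}k/p}$, so $k\equiv0\pmod p$. Hence $b$ is injective. As $\rho\to0$, the parametrized cores converge in the $C^1$ topology to coverings of $T_i$, so they are symplectic for small $\rho$.

Each $v$-circle lies on $\{|z|=\rho(1+1/p)\}$, and the link in $N_i$ lies in $\{|z|\le\rho(1+1/p)\}$. Push the $v$-circle radially to $\partial N_i$. There it becomes the product of the $y$-circle and the meridian of $T_i$. The first bounds the core of $h_i$, and the second is trivial in $\pi_1(X^\circ)$ by Definition~\ref{def:admissible}(b).
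\end{proof}

Let $K$ be the connected sum of two figure-eight knots. It is fibered. It is slice, since the figure-eight knot is isotopic to its reversed mirror image. Moreover
\[
\Delta_K(t)=(t-3+t^{-1})^2,\qquad \mm(\Delta_K)=2\log\frac{3+\sqrt5}{2}>0 .
\]
We define
\[
X_\ep=X(\ee(\ep),K)
\]
and denote its collapsing map by $c_\ep\colon X_\ep\to X$. By Remark~\ref{rem:symplectic}, $X_\ep$ is symplectic.

\subsection{The homeomorphism type}

We turn a concordance into an $s$-cobordism. Kim~\cite{Kim} used ribbon knots in a similar way for twisted rim surgery.

\begin{lem}\label{lem:homeo}
The map $c_\ep$ is homotopic to a homeomorphism $X_\ep\to X$.
\end{lem}

\begin{proof}
Let $E_C$ be the exterior of a concordance in $S^3\times[0,1]$ from $U$ to $K$. Its boundary is $E_U\cup(\partial E_U\times[0,1])\cup E_K$, and $H_*(E_C,E_U;\ZZ)=0$. In $X\times[0,1]$, replace $e(S^1\times E_U)\times[0,1]$ by $S^1\times E_C$ for each $e\in\ee(\ep)$. The result is a cobordism $V$ from $X$ to $X_\ep$. Since $E_U$ has the homotopy type of a circle, the identity of $X$ and the map $c_\ep$ extend to a retraction $V\to X$.

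The groups $\pi_1(E_K)$ and $\pi_1(E_C)$ are normally generated by a meridian. By Lemma~\ref{lem:links}, this meridian is trivial in the complement of the link. So these groups die in $\pi_1(X_\ep)$ and $\pi_1(V)$. By van Kampen's theorem, the only effect of attaching $S^1\times E_K$ or $S^1\times E_C$ is then to kill the $w$-circle, exactly as in $X$. Hence both inclusions $X\to V$ and $X_\ep\to V$ are isomorphisms on fundamental groups.

Since each $\pi_1(E_C)$ maps trivially to $G$, the based chain complex of $(V,X)$ over $\ZZ[G]$ is a direct sum of complexes
\[
C_*(S^1;\ZZ[G])\otimes_{\ZZ}C_*(E_C,E_U;\ZZ).
\]
The second factor is acyclic, so the tensor product is acyclic. Its Whitehead torsion vanishes by the product formula, since $\chi(S^1)=0$. Thus $V$ is an $s$-cobordism. As $G$ is finite, $V$ is homeomorphic to $X\times[0,1]$ relative to $X$~\cite[Theorem 7.1A]{FQ}. Composing the product structure with the retraction gives a homotopy from $c_\ep$ to a homeomorphism.
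\end{proof}

We identify $\pi_1(X_\ep)$ with $G$ by $c_\ep$. By Lemma~\ref{lem:cover}, the universal cover of $X_\ep$ is
\[
Y_\ep=\widetilde X(\widetilde\ee(\ep),K),
\]
where $\widetilde\ee(\ep)$ is the lifted link. Its collapsing map $\widetilde c_\ep\colon Y_\ep\to\widetilde X$ is $G$-equivariant. We write $0$ for $(0,\dots,0)\in\{0,1\}^r$.

\subsection{The universal covers}

\begin{lem}\label{lem:Main}
For each $\ep$ there is a diffeomorphism $\Phi_\ep$ of $\widetilde X$, isotopic to the identity, which carries the framed link $\widetilde\ee(0)$ to $\widetilde\ee(\ep)$. Consequently there is a diffeomorphism $f_\ep\colon Y_0\to Y_\ep$ such that $\widetilde c_\ep\circ f_\ep$ is homotopic to $\widetilde c_0$.
\end{lem}

\begin{proof}
Suppose that $\ep_i=1$ and write $p=p_i$. Let $\widetilde N$ be a component of the preimage of $N_i$. The $x$-circle has order $p$ in $G$ and the $y$-circle is trivial, so
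\[
\widetilde N=(\RR/p\ZZ)\times(\RR/\ZZ)\times D^2
\]
with the obvious projection to $N_i$. The lifts to $\widetilde N$ of the links of types $A$ and $B$ each have $p$ components:
\begin{align*}
\widetilde a_k(u,v,w)&=\big(pu,\ v,\ \zeta(w)\,e^{2\pi\sqrt{-1}(v+k/p)}\big),\\
\widetilde b_k(u,v,w)&=\big(pu+k,\ u+v,\ \zeta(w)\,e^{2\pi\sqrt{-1}\,v}\big),\qquad 0\le k\le p-1 .
\end{align*}
The handle $h_i$ has $p$ lifts attached to $\widetilde N$. Let $\widetilde h$ be the one attached at $x=0$. Apply Lemma~\ref{lem:fishtail} to $\widetilde N\cup\widetilde h$, with $x/p$ as the first coordinate. We obtain a diffeomorphism $\Phi$ of $\widetilde X$, isotopic to the identity, with
\[
\Phi(x,y,z)=(x,\ y+x/p,\ z)\qquad\text{on }\{|z|\le1/2\}\subset\widetilde N .
\]
Substitution gives
\begin{equation}\label{eqn:key}
\begin{aligned}
\Phi\circ\widetilde a_k(u,v,w)&=\big(pu,\ u+v,\ \zeta(w)\,e^{2\pi\sqrt{-1}(v+k/p)}\big)\\
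&=\widetilde b_k(u-k/p,\ v+k/p,\ w).
\end{aligned}
\end{equation}
A translation of $T^2$ is isotopic to the identity. So after a further isotopy, supported near the images of the $\widetilde b_k$, we have $\Phi\circ\widetilde a_k=\widetilde b_k$ for every $k$.

The support of $\Phi$ misses every other component of the preimage of $N_1\cup\dots\cup N_r$. Let $\Phi_\ep$ be the composition of these diffeomorphisms, over all $i$ with $\ep_i=1$ and all components $\widetilde N$ over $N_i$. It carries $\widetilde\ee(0)$ to $\widetilde\ee(\ep)$, including the parametrizations. Its restriction to the link complements therefore extends by the identity on each $S^1\times E_K$. This defines $f_\ep$, and $\widetilde c_\ep\circ f_\ep=\Phi_\ep\circ\widetilde c_0$ is homotopic to $\widetilde c_0$.
\end{proof}

\begin{rem}
The diffeomorphism $\Phi$ does not descend to $X$. The deck transformation $x\mapsto x+1$ preserves the image of each $\widetilde a_k$, whereas it permutes the images of the $\widetilde b_k$ cyclically.
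\end{rem}

\subsection{A Seiberg-Witten invariant computation}

For a subgroup $L\subset G$, put $X^L=\widetilde X/L$ and $X_\ep^L=Y_\ep/L$. Let $d_i(L)$ be the number of components of the preimage of $N_i$ in $X^L$ which map to $N_i$ with degree one. By covering space theory, $d_i(L)>0$ if and only if $L$ contains a conjugate of $H_i$. Define
\[
\delta_L(\ep)=\sum_{i=1}^r\ep_i\,(p_i-1)\,d_i(L).
\]

\begin{lem}\label{lem:count}
For every subgroup $L\subset G$ and every $\ep$,
\[
\mm(X_\ep^L)=\mm(X_0^L)-\delta_L(\ep)\cdot\mm(\Delta_K).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cover}, $X^L_\ep$ is obtained from $X^L$ by knot surgery with $K$ along the lift $\ee^L(\ep)$ of $\ee(\ep)$. The manifold $X^L$ is symplectic with $b_1=0$ and $b^+>1$, and the cores of $\ee^L(\ep)$ are symplectic. By Lemma~\ref{lem:Mahler}, it is enough to prove that
\[
|\ee^L(0)|-|\ee^L(\ep)|=\delta_L(\ep).
\]
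Since $p_i$ is prime, a component of the preimage of $N_i$ has degree $1$ or $p_i$. In a component of degree $p_i$, both types lift to the $p_i$-component links in the proof of Lemma~\ref{lem:Main}. In a component of degree $1$, type $A$ has $p_i$ components and type $B$ has one. So changing $\ep_i$ from $0$ to $1$ removes exactly $(p_i-1)d_i(L)$ tori.
\end{proof}

\begin{thm}\label{thm:actions}
Let $X$ have an admissible collection $N_1,\dots,N_r$ and put $Y=Y_0$. Then $Y$ carries free smooth $G$-actions $\alpha_\ep$, $\ep\in\{0,1\}^r$, each of which preserves a symplectic form. Any two of them are conjugate by a homeomorphism isotopic to the identity. If $\delta_L(\ep)\ne\delta_L(\ep')$, then $Y/\alpha_\ep(L)$ and $Y/\alpha_{\ep'}(L)$ are not diffeomorphic.
\end{thm}

\begin{proof}
Let $\alpha_\ep$ be the deck action on $Y_\ep$, transported to $Y$ by $f_\ep$. We take $f_0$ to be the identity. The action $\alpha_\ep$ is free and preserves the pullback of a symplectic form on $X_\ep$.

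By Lemma~\ref{lem:homeo} and the homotopy lifting property, $\widetilde c_\ep$ is homotopic to a $G$-equivariant homeomorphism $g_\ep\colon Y_\ep\to\widetilde X$. Hence
\[
\psi=f_\ep^{-1}\circ g_\ep^{-1}\circ g_0\colon Y\to Y
\]
conjugates $\alpha_0$ to $\alpha_\ep$. By Lemma~\ref{lem:Main},
\[
g_\ep\circ f_\ep\simeq\widetilde c_\ep\circ f_\ep\simeq\widetilde c_0\simeq g_0 ,
\]
so $\psi$ is homotopic to the identity. A homeomorphism of a closed simply connected $4$-manifold which is homotopic to the identity is isotopic to it, by the theorem of Perron and Quinn~\cite{Perron, Quinn, GGHKP}.

The orbit space $Y/\alpha_\ep(L)$ is diffeomorphic to $X^L_\ep$. Its signature is $[G:L]\,\sigma(X)$, which is nonzero and independent of $\ep$. So every diffeomorphism between two of these orbit spaces preserves orientation, and hence preserves $\mm$. The last assertion now follows from Lemma~\ref{lem:count}, because $\mm(\Delta_K)>0$.
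\end{proof}

\begin{rem}
For a concrete example, let $X=E(2)_{p,p}$ be the elliptic surface with two multiple fibers of prime multiplicity $p$, and let $N_1$ be a fibered neighborhood of one of them. Both $\pi_1(X)$ and $\pi_1(X^\circ)$ are $\ZZ_p$. The $y$-circle can be chosen in a regular fiber, where every nonseparating simple closed curve is a vanishing cycle. So $N_1$ is admissible. Theorem~\ref{thm:actions} gives an exotic pair of free $\ZZ_p$-actions on a symplectic manifold homeomorphic to $E(2p)$. The Seiberg-Witten invariants of the two orbit spaces are
\[
\SW_X\cdot\Delta_K(t)^p\qquad\text{and}\qquad\SW_X\cdot\Delta_K(t^p),\qquad t=\exp(2[T_1]).
\]
\end{rem}

It remains to choose the subgroups $H_i$.

\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
Apply Lemma~\ref{lem:existence} to a list in which every subgroup $H\subset G$ of prime order occurs $n$ times. Denote the resulting neighborhoods by $N_{H,1},\dots,N_{H,n}$. The manifold $Y=Y_0$ is simply connected and symplectic with $b^+>1$. It is minimal by Remark~\ref{rem:symplectic}, since $\widetilde X$ is minimal.

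For $1\le j\le n$, let $\ep(j)$ take the value $1$ on $N_{H,i}$ if $i\le j$ and the value $0$ otherwise. Put $\alpha_j=\alpha_{\ep(j)}$. Properties (a) and (b) follow from Theorem~\ref{thm:actions}. A nontrivial subgroup $L$ contains some subgroup $H$ of prime order, and each $N_{H,i}$ then has a lift of degree one to $X^L$. Therefore
\[
\delta_L(\ep(1))<\delta_L(\ep(2))<\dots<\delta_L(\ep(n)),
\]
and Theorem~\ref{thm:actions} gives (c).
\end{proof}

\end{document}
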